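\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{A Short Proof of Hitchin's Conjecture for $\mathfrak{sl}_n$\\
in Odd Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jia's theorem that Hitchin's conjecture holds
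for $\mathfrak{sl}_n$ in each odd prime degree $p\leq2n-1$. If the
conjecture failed, Schur's lemma would force the $p$-dimensional
principal component of $\mathfrak{sl}_n$ to satisfy the standard
identity of degree $p-1$. This identity would descend to the binary
forms of degree $n-1$ modulo $(p,y^p)$, where a single trace,
independent of $n$, shows that it is false.
\end{abstract}

\section{Introduction.}\label{sec:introduction}

The invariant alternating forms on a complex simple Lie algebra
$\mathfrak g$ make up a Hopf algebra
$\Lambda(\mathfrak g^*)^{\mathfrak g}\cong H^*(\mathfrak g,\C)$, which
is the exterior algebra on its \emph{primitive} elements
\cite{Koszul1950}. The degrees of the primitive generators are also the
dimensions of the irreducible summands of $\mathfrak g$ under a
\emph{principal} $\mathfrak{sl}_2$-subalgebra, that is, one containing a
regular nilpotent element \cite{Kostant1959}. Hitchin's conjecture
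explains this coincidence. It predicts that a nonzero primitive form of
degree $d$ restricts to a volume form on some irreducible summand of
dimension $d$ \cite[Section 2.2]{Hitchin2011}.

The question arose from moduli spaces of stable bundles on a curve.
Primitive forms give rise to holomorphic polyvector fields on these
spaces, and the conjecture was proposed as a way to show that the
fields are nonzero \cite[Sections 2.1--2.2]{Hitchin2011}.

By work of Bushek and Kumar, it is enough to treat the types $A$, $D$
and $E$ \cite[Theorem 2.5]{BushekKumar2014}. For $\mathfrak{sl}_n$, the
top degree $2n-1$ is due to Hitchin \cite[Section 4.3]{Hitchin2022},
and the odd prime degrees were recently settled by Jia
\cite[Theorem 1.1]{Jia2026}. Our purpose is to simplify the proof of
this last result.

\begin{theorem}[Jia]\label{thm:main}
Suppose that $p=2k+1$ is prime and $n\geq k+1$. Let
$\mathfrak s\subset\mathfrak{sl}_n$ be a principal
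$\mathfrak{sl}_2$-subalgebra, and let $W_k$ be the irreducible
$\mathfrak s$-submodule of $\mathfrak{sl}_n$ of dimension $p$. Then
$\alpha|_{\Lambda^pW_k}\neq0$ for each nonzero primitive
$\alpha\in\Lambda^p(\mathfrak{sl}_n^*)^{\mathfrak{sl}_n}$.
\end{theorem}

The only earlier proof known to us is Jia's. It evaluates the form on an
explicit integral basis of $W_k$ and factors the value into a binomial
term and an integer $c_k(n)$. It then shows that $c_k(n)$ is periodic
modulo $p$, restricts $n$ to a range where the binomial term is a unit,
and finds the residue of $c_k(n)$ by a Vandermonde change of basis and
an orbit count.

We never evaluate the form on $W_k$. We turn its vanishing into a
polynomial identity (Lemma~\ref{lem:identity}). Unlike the vanishing of
a trace, an identity passes to quotient modules, and one quotient of
dimension at most $p$ refutes it by the same computation for all $n$.
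The basis of $W_k$, the integer $c_k(n)$, its periodicity, the binomial
summation and the change of basis are then no longer needed.

The idea of reducing modulo $p$ and cancelling terms under a unipotent
element of order $p$ is Jia's. Our Lemma~\ref{lem:trace} is a condensed
form of the orbit count in \cite[proof of Lemma 3.2]{Jia2026}, stated
for arbitrary matrices, and Lemma~\ref{lem:identity} is a basis-free
relative of \cite[Lemma 2.6]{Jia2026}. Both are proved in full below.
Apart from the representation theory of $\mathfrak{sl}_2$, the proof of
Theorem~\ref{thm:main} quotes only the classical formula
\eqref{eq:primitive} for the primitive forms.

\section{A standard identity for a principal
\texorpdfstring{$\mathfrak{sl}_2$}{sl2}.}\label{sec:identity}

Let $1\leq k<n$, and let $\mathfrak s\subset\mathfrak{sl}_n$ be
principal. Since $\mathfrak s$ contains a nilpotent matrix with one
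Jordan block, $\C^n$ is an irreducible $\mathfrak s$-module. We may
therefore identify $\C^n$ with the space $V$ of binary forms of degree
$n-1$ in $x,y$, in such a way that $\mathfrak s$ is generated by
\[
 e=x\,\partial_y,\qquad f=y\,\partial_x.
\]
The Clebsch--Gordan formula gives
\[
 \End(V)=W_0\oplus W_1\oplus\cdots\oplus W_{n-1},
\]
with $W_j$ irreducible of dimension $2j+1$. The operator $e^k$ is a
highest weight vector of weight $2k$, so $e^k\in W_k$.

The \emph{standard polynomial} of degree $r$ is
\[
 \St_r(Y_1,\ldots,Y_r)
 =\sum_{\sigma\in S_r}\sgn(\sigma)\,Y_{\sigma(1)}\cdots Y_{\sigma(r)}.
\]
It is classical \cite[p.~141]{Dynkin1954},
\cite[Section 5.5]{Kostant1958} that the primitive forms of degree
$2k+1$ on $\mathfrak{sl}_n$ are the scalar multiples of
\begin{equation}\label{eq:primitive}
 \tr\St_{2k+1}(Y_0,\ldots,Y_{2k})
 =(2k+1)\tr\bigl(Y_0\St_{2k}(Y_1,\ldots,Y_{2k})\bigr).
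\end{equation}
The two sides agree because each product can be rotated to begin with
$Y_0$, and a rotation of $2k+1$ factors is an even permutation.

\begin{lemma}\label{lem:identity}
If a nonzero primitive form of degree $2k+1$ vanishes on
$\Lambda^{2k+1}W_k$, then $\St_{2k}(Y_1,\ldots,Y_{2k})=0$ for all
$Y_1,\ldots,Y_{2k}\in W_k$.
\end{lemma}

\begin{proof}
The standard polynomial defines a map of $\mathfrak s$-modules
$\Lambda^{2k}W_k\to\End(V)$. Since $\dim W_k=2k+1$, we have
$\Lambda^{2k}W_k\cong W_k^*\cong W_k$, so the image lies in $W_k$. By
Schur's lemma, the image is then orthogonal to every $W_j$ with
$j\neq k$ under the trace pairing $(A,B)\mapsto\tr(AB)$. By
\eqref{eq:primitive} and the hypothesis, it is orthogonal to $W_k$ as
well. The trace pairing on $\End(V)$ is nondegenerate, so the image is
zero.
\end{proof}

\section{One trace modulo \texorpdfstring{$p$}{p}.}\label{sec:trace}

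In this section $p=2k+1$ is prime.

\begin{lemma}\label{lem:trace}
Let $X$ and $g$ be square matrices over $\Fp$ with $g^p=1$, and put
$X_t=g^tXg^{-t}$. Then
\begin{equation}\label{eq:trace}
 \tr\bigl(X\St_{p-1}(X_1,\ldots,X_{p-1})\bigr)
 =\sum_{a\in\Fp^\times}a^k\tr(Xg^a).
\end{equation}
\end{lemma}

\begin{proof}
The left side is a sum over the permutations $\sigma$ of $\Fp$ that fix
$0$. Such a permutation is determined by its steps
$a_i=\sigma(i)-\sigma(i-1)$, $1\leq i\leq p$, and its term is
\[
 \sgn(\sigma)\tr(Xg^{a_1}Xg^{a_2}\cdots Xg^{a_p}).
\]
Replacing $\sigma$ by $i\mapsto\sigma(i+1)-\sigma(1)$ rotates the steps,
and so defines an action of $\Z/p\Z$. This action preserves the trace.
It also preserves the sign, since translations of $\Fp$ have odd order.
Hence orbits of size $p$ contribute zero, and only the permutations
with constant step remain. These are $\sigma(i)=ai$ with
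$a\in\Fp^\times$, and for them
\[
 \sgn(\sigma)=\prod_{0\leq i<j<p}\frac{aj-ai}{j-i}=a^{pk}=a^k,
 \qquad
 \tr\bigl((Xg^a)^p\bigr)=\bigl(\tr(Xg^a)\bigr)^p=\tr(Xg^a).
\]
The first formula is Zolotarev's lemma. The second follows by summing
the $p$-th powers of the eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=e^k$, and let $g=\exp f$, which is the substitution
$(x,y)\mapsto(x+y,y)$. The operators
$X_t=g^tXg^{-t}=\exp(t\ad f)X$ lie in $W_k$. If
$\alpha|_{\Lambda^pW_k}=0$, then Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:vanishing}
 \St_{p-1}(X_1,\ldots,X_{p-1})=0.
\end{equation}

Both $e$ and $g^{\pm1}$ preserve $\Z[x,y]$ and its ideal $(p,y^p)$.
They therefore act on the degree $n-1$ part $M$ of $\Z[x,y]/(p,y^p)$,
and \eqref{eq:vanishing} holds on $M$ too. This is an $\Fp$-vector
space on which $g^p=1$, with basis $x^{n-1-j}y^j$ for
$0\leq j<\min(n,p)$.

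The operator $g^aX$ kills $x^{n-1-j}y^j$ if $j<k$, and otherwise sends
it to
\[
 k!\binom jk(x+ay)^{n-1-j+k}\,y^{j-k}.
\]
In both cases its $j$-th diagonal entry is $a^kP(j)$, where
\[
 P(j)=k!\binom jk\binom{n-1-j+k}{k}
 =\frac1{k!}\prod_{r=0}^{k-1}(j-r)(n+r-j).
\]
Since $n+k\geq p$, we have $P(j)=0$ whenever $n\leq j<p$. So in
computing the trace we may let $j$ run through all of $\Fp$. Now $P$ is
a polynomial over $\Fp$ of degree $p-1$ with leading coefficient
$(-1)^k/k!$, while $\sum_{j\in\Fp}j^r$ equals $0$ for $0\leq r<p-1$ and
$-1$ for $r=p-1$. Hence
\[
 \tr_M(Xg^a)=a^k\sum_{j\in\Fp}P(j)=\frac{(-1)^{k+1}}{k!}\,a^k.
\]
As $a^{2k}=1$ for $a\in\Fp^\times$, Lemma~\ref{lem:trace} yields
\[
 \tr_M\bigl(X\St_{p-1}(X_1,\ldots,X_{p-1})\bigr)
 =(p-1)\frac{(-1)^{k+1}}{k!}\neq0\quad\text{in }\Fp,
\]
which contradicts \eqref{eq:vanishing}.
\end{proof}

\begin{remark}
Reduction modulo $p$ alone would not suffice. On the whole of $V$, the
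trace of $Xg$ is $k!\binom{n+k}{p}$ \cite[Section 3]{Jia2026}, and this
can be divisible by $p$, as it is for $p=3$ and $n=8$. Dividing by
$y^p$ leaves a sum over one copy of $\Fp$, which does not depend
on $n$.
\end{remark}

For completeness, we recall Jia's deduction of the corresponding result
in types $B$ and $C$.

\begin{corollary}[{\cite[Corollary 3.3]{Jia2026}}]\label{cor:BC}
Let $\mathfrak g$ be $\mathfrak{so}_{2\ell+1}$ or
$\mathfrak{sp}_{2\ell}$ with $\ell\geq2$. If $1\leq r\leq\ell$ and
$p=4r-1$ is prime, then Hitchin's conjecture is true for $\mathfrak g$
in degree $p$.
\end{corollary}

\begin{proof}
Embed $\mathfrak g$ in $\mathfrak{sl}_n$ by its defining representation.
Under this embedding, principal $\mathfrak{sl}_2$-subalgebras go to
principal ones, and every primitive form on $\mathfrak g$ is the
restriction of a primitive form on $\mathfrak{sl}_n$
\cite[Theorem 3.5 and proof of Theorem 2.5]{BushekKumar2014}. Put
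$k=2r-1<n$. Odd powers of elements of $\mathfrak g$ stay in
$\mathfrak g$, so $\mathfrak g$ contains $e^k$ and the module $W_k$ that
it generates. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BushekKumar2014}
N.~Bushek and S.~Kumar,
\emph{Hitchin's conjecture for simply-laced Lie algebras implies that
for any simple Lie algebra},
Differential Geom. Appl. \textbf{35} (2014); arXiv:1309.5313.

\bibitem{Dynkin1954}
E.~B. Dynkin,
\emph{Topological characteristics of homomorphisms of compact Lie
groups},
Mat. Sb. (N.S.) \textbf{35} (1954), 129--173.

\bibitem{Hitchin2011}
N.~Hitchin,
\emph{Stable bundles and polyvector fields},
in Complex and Differential Geometry, Springer Proc. Math. \textbf{8},
2011, 135--156; arXiv:1004.5313.

\bibitem{Hitchin2022}
N.~Hitchin,
\emph{A remark on calibrations and Lie groups},
arXiv:2201.06331.

\bibitem{Jia2026}
B.~Jia,
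\emph{Hitchin's conjecture for $\mathfrak{sl}_n$ in odd prime degree},
arXiv:2609.12118.

\bibitem{Kostant1958}
B.~Kostant,
\emph{A theorem of Frobenius, a theorem of Amitsur--Levitski and
cohomology theory},
J. Math. Mech. \textbf{7} (1958), 237--264.

\bibitem{Kostant1959}
B.~Kostant,
\emph{The principal three-dimensional subgroup and the Betti numbers of
a complex simple Lie group},
Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{Koszul1950}
J.-L. Koszul,
\emph{Homologie et cohomologie des alg\`ebres de Lie},
Bull. Soc. Math. France \textbf{78} (1950), 65--127.

\end{thebibliography}

\end{document}
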